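\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Noether number of the affine group $\mathrm{AGL}_1(p)$\\ and of the non-abelian group of order $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic $0$ the Noether number of the affine group $\mathrm{AGL}_1(p)$ equals $2p-2$ for every odd prime $p$. For the non-abelian group of odd order $pq$, where $q\mid p-1$, we show that the Noether number exceeds Pawale's conjectured value $p+q-1$ by at most $(p-1)/q-2$, and that the conjecture holds whenever $p=2q+1$ or $q>p^{3/4}$. None of the results requires $p$ to be large.
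\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\F$ a field of characteristic $0$. The \emph{Noether number} $\beta(G)$ is the least $n$ such that, for every finite dimensional $G$-module $V$, the algebra $\F[V]^G$ is generated in degree at most $n$. Noether \cite{noether} proved that $\beta(G)\le |G|$, and Schmid \cite{schmid} showed that equality forces $G$ to be cyclic. The later improvements in \cite{domokos-hegedus} and \cite{cd1} depend on estimates for the groups $Z_p\rtimes Z_m$, where $p$ is a prime and $Z_m$ acts faithfully on $Z_p$. These are the solvable transitive permutation groups of degree $p$, and the largest of them is $\mathrm{AGL}_1(p)=Z_p\rtimes Z_{p-1}$. For complements of prime order, Wehlau \cite{wehlau} records the following prediction from \cite{pawale}.

\begin{conjecture}[Pawale]\label{conj}
If $p,q$ are primes and $q\mid p-1$, then $\beta(Z_p\rtimes Z_q)=p+q-1$.
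\end{conjecture}

The case $q=2$ is due to Schmid \cite{schmid} and the case $q=3$ to Cziszter \cite{cziszter}. The value $\beta(Z_5\rtimes Z_4)=8$ appears in \cite{cds}, and exact values for other metacyclic groups are found in \cite{cd2} and \cite{han-zhang}. The general estimates of Cziszter and Domokos \cite{cd1} rest on splitting off disjoint zero-sum subsequences. They deteriorate as $q$ grows, and are not linear in $p$ when $q$ is comparable to $p$.

The method of this paper is at its strongest for large complements. Theorem~\ref{thm:agl} states that
\[ \beta(\mathrm{AGL}_1(p))=2p-2 \qquad\text{for every odd prime } p. \]
Consequently $\beta(Z_p\rtimes Z_m)\le 2p-2$ for all $m\mid p-1$. For an odd prime $q\mid p-1$, Theorem~\ref{thm:pq} gives
\[ p+q-1\le \beta(Z_p\rtimes Z_q)\le p+q-1+\max\{0,D-3\}, \]
where $D\le (p-1)/q+1$ is a weighted Davenport constant. This proves Conjecture~\ref{conj} when $p=2q+1$ or $q>p^{3/4}$. We do not prove the conjecture in full: the error term remains when $D>3$, and positive characteristic is not treated.

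The proofs reduce the problem modulo $p$, the order of the normal subgroup. Averaging over $Z_p$ then amounts to extracting coefficients of a power series. We show that, with one explicit kind of exception, each variable can be made to raise the order of vanishing of this series. The factor used for this is an infinitesimal version of the factors in Fogarty's proof of the Noether bound \cite{fogarty}. Establishing a rank statement through orders of vanishing modulo $p$ is also familiar from proofs of Chebotarev's theorem on roots of unity; see \cite{tao-unc}.

\section{Preliminaries}

From now on $p$ is an odd prime, $m\ge 2$ divides $p-1$, and $G=A\rtimes B$, where $A\cong Z_p$ and $B\cong Z_m$ acts faithfully. Since $\beta(G)$ does not change under field extension, we take $\F$ algebraically closed. We identify the character group of $A$ with $\F_p$, and $B$ with the subgroup of order $m$ in $\F_p^\times$, acting on characters by multiplication.

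There are two kinds of irreducible $G$-modules. A \emph{small} one is spanned by a vector $y$ that is fixed by $A$ and scaled by a character of $B$. A \emph{large} one belongs to a coset $C$ of $B$ in $\F_p^\times$. It has a basis $(x_a)_{a\in C}$, where $x_a$ has $A$-weight $a$ and $bx_a=x_{ba}$ for $b\in B$.

The next inequality is a special case of a result in \cite{cd2}. We include the short proof.

\begin{lemma}\label{lem:lower}
We have $\beta(G)\ge p+m-1$.
\end{lemma}

\begin{proof}
Let $V^*$ be the sum of a large module containing $x_1$ and a small module $\F y$ on which $B$ acts faithfully. The invariant $\sum_{b\in B}b(x_1^py^{m-1})$ involves the monomial $x_1^py^{m-1}$. Suppose this monomial occurs in a product of two homogeneous invariants of positive degree. All monomials of an invariant have $A$-weight $0$, so one of the two factors involves $y^j$ with $0<j<m$. This is incompatible with $B$-invariance.
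\end{proof}

For a sequence over an abelian group $\Gamma$, let $\Sigma$ be the set of sums of its subsequences, the empty one included. We use three standard facts (see \cite{tao-vu}).
\begin{enumerate}[(Z1)]
\item A sequence of length $|\Gamma|$ has a non-empty zero-sum subsequence.
\item If $|\Gamma|=q$ is prime and at least $q-1$ terms are non-zero, then $\Sigma=\Gamma$.
\item If $H$ is the stabilizer of $\Sigma$ and $N$ terms lie outside $H$, then $|\Sigma|\ge (N+1)|H|$.
\end{enumerate}
The last two are the Cauchy--Davenport theorem and Kneser's theorem, applied to the sets $\{0,a\}$ as $a$ runs over the terms.

Let $D=D(p,m)$ be the least integer with the following property: for any $a_1,\dots,a_D\in\F_p^\times$ there are a non-empty set $S$ of indices and elements $b_i\in B$ with $\sum_{i\in S}b_ia_i=0$. This is the Davenport constant of $Z_p$ with weights in $B$; see \cite{adhikari-rath}. The following estimates are routine.

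\begin{lemma}\label{lem:D}
We have $D\le (p-1)/m+1$. Moreover, $D\le k$ if $k\ge2$ and $m^{k-1}>p^{k/2}$.
\end{lemma}

\begin{proof}
Put $l=(p-1)/m$. By the Cauchy--Davenport theorem the sum of the sets $\{0\}\cup a_iB$ for $1\le i\le l$ is $\F_p$. In particular it contains $-a_{l+1}$, which proves the first claim.

Put $\eta(c)=\sum_{b\in B}e^{2\pi i cb/p}$. Then $\sum_{c\in\F_p}|\eta(c)|^2=pm$ and $\eta$ is constant on cosets of $B$, so $|\eta(c)|\le\sqrt p$ for $c\ne0$. By the Cauchy--Schwarz inequality, the number of solutions of $b_1a_1+\dots+b_ka_k=0$ in $B^k$ is
\[ \frac1p\sum_{c\in\F_p}\eta(ca_1)\cdots\eta(ca_k)\ \ge\ \frac{m^k}{p}-p^{(k-2)/2}m. \]
This is positive when $m^{k-1}>p^{k/2}$.
\end{proof}

\section{Harmonic forms modulo $p$}

We replace the irreducible modules by vector spaces over $\F_p$ with the same bases. Each carries an action of $B$ and an operator $X$. For a large module, $bx_a=x_{ba}$ and $Xx_a=ax_a$. For a small one, $B$ acts by a character with values in $\F_p^\times$, and $Xy=0$. On tensor products $B$ acts diagonally and $X$ acts by the Leibniz rule. Thus $X$ multiplies each basis tensor by its $A$-weight, and $1-X^{p-1}$ is the projection onto weight $0$.

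A vector has \emph{type} $j\in\Z/m\Z$ if every $b\in B$ multiplies it by $b^{-j}$. In a large module put
\[ e_j=\sum_{a\in C}a^jx_a\qquad (j\ge0). \]
Then $e_j$ has type $j$ and $Xe_j=e_{j+1}$. Moreover $e_{j+m}$ is a non-zero multiple of $e_j$, and $e_1,\dots,e_m$ is a basis. In particular $X$ raises types by $1$.

Let $(M_i)_{i\in J}$ be a finite family of such modules, called \emph{factors}, and write $M_S=\bigotimes_{i\in S}M_i$ for $S\subseteq J$. A \emph{monomial} is a tensor whose entry in each factor is one of $e_1,\dots,e_m$, or $y$ if the factor is small. For a monomial $\mu$, we write $\Sigma(\mu)$ for the set of subsequence sums of the types of its entries.

A linear form $t$ on $M_J$ is \emph{harmonic} if
\begin{equation}\label{eq:harm}
t\bigl(u\otimes(w-X^{p-1}w)\bigr)=0
\end{equation}
for all non-empty $S\subseteq J$, all $w\in M_S$ of type $0$ and all $u\in M_{J\setminus S}$. The \emph{support} of $t$ is the set of monomials on which it is non-zero. We say that $t$ is \emph{carried} by a subgroup $\Gamma\le\Z/m\Z$ if all entries of these monomials have their types in $\Gamma$.

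Substituting a vector $v$ into a specified factor gives the \emph{contraction} $t(v)$, a form on the other factors. It is harmonic if $t$ is, and carried by $\Gamma$ if $t$ is. Note also that a non-zero harmonic form has no small factor of type $0$.

\begin{proposition}\label{prop:red}
If every non-zero harmonic form has at most $n$ factors, then $\beta(G)\le n+1$.
\end{proposition}

\begin{proof}
Let $R=\F[V]^G$. It suffices to show that $\F[V]_{n+1}\subseteq R_+\F[V]$. Indeed, an invariant of degree greater than $n+1$ then lies in $R_+\F[V]_+$, and averaging over $G$ places it in $R_+^2$.

The space $\F[V]_{n+1}$ is spanned by products $W_1\cdots W_{n+1}$ of irreducible submodules of $V^*$. So it is enough to show that $W_1\otimes\dots\otimes W_{n+1}$ is spanned by the vectors
\begin{equation}\label{eq:span}
u\otimes\sum_{b\in B}bw .
\end{equation}
Here $w$ is a tensor of $A$-weight $0$ formed from the basis vectors $x_a$, $y$ of a non-empty set of factors, and $u$ is a basis tensor of the remaining factors.

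The coordinates of these vectors lie in $\Z[\zeta]$, where $\zeta$ is a primitive $m$-th root of unity. There is a ring homomorphism $\Z[\zeta]\to\F_p$ that sends $\zeta$ to a generator of $B$. If the vectors \eqref{eq:span} do not span, then neither do their reductions, since vanishing minors remain zero. As $m$ is invertible in $\F_p$ and $X^{p-1}$ commutes with $B$, the reductions span the same space as the vectors occurring in \eqref{eq:harm}. We would thus obtain a non-zero harmonic form with $n+1$ factors.
\end{proof}

\begin{lemma}\label{lem:zero}
A non-zero harmonic form carried by $\{0\}$ has at most $D-1$ factors.
\end{lemma}

\begin{proof}
All factors are large, and the support is the single monomial $e_m\otimes\dots\otimes e_m$. Since $x_a=\frac1m\sum_{j=0}^{m-1}a^{-j}e_j$, the form takes one and the same non-zero value on all tensors $x_{a_1}\otimes\dots\otimes x_{a_n}$. If $n\ge D$, then one of these tensors is $u\otimes w$, where $w$ has $A$-weight $0$ and involves at least one factor. The form is then non-zero on $u\otimes\sum_{b}bw$, contrary to \eqref{eq:harm}.
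\end{proof}

We now work with coefficients in $\F_p[\lambda]/(\lambda^p)$ and set
\[ E=\sum_{j=0}^{p-1}\frac{\lambda^jX^j}{j!},\qquad f=Ee_0-e_0=\sum_{j=1}^{p-1}\frac{\lambda^j}{j!}\,e_j . \]
The Leibniz rule gives $E(w\otimes w')=Ew\otimes Ew'$. Write $[\lambda^s]$ for the coefficient of $\lambda^s$. As $(p-1)!=-1$, condition \eqref{eq:harm} reads
\begin{equation}\label{eq:harm2}
t(u\otimes w)+[\lambda^{p-1}]\,t(u\otimes Ew)=0 .
\end{equation}

Let $0\le s\le p-2$. A \emph{relation of depth $s$} on $J$ is a polynomial $T=T_0+T_1\lambda+\dots+T_s\lambda^s$ whose coefficients are harmonic forms on $M_J$, such that $T_0\ne0$ and
\begin{equation}\label{eq:rel}
[\lambda^s]\,T(u\otimes Ew)=0
\end{equation}
for all non-empty $S\subseteq J$, all $w\in M_S$ of type $0$ and all $u\in M_{J\setminus S}$.

We call the relation \emph{terminal} if $s\ge 1$, there is at least one large factor, and every large factor has the following property: if $j\in\{1,\dots,m\}$ is the least index with $T_0(e_j)\ne0$ in that factor, then
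\begin{equation}\label{eq:term}
j>s\qquad\text{and}\qquad T(e_h)=0\quad\text{for } 1\le h<j .
\end{equation}

\begin{proposition}\label{prop:key}
Let $m=kd$, and let $t$ be a non-zero harmonic form with $n$ factors that is carried by the subgroup $\Gamma$ of order $d$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $n\le (p-1)/k+d-1$.
\item There is a terminal relation of depth $s$ on a set $J$ of factors, with coefficients carried by $\Gamma$, such that $k\mid s$ and
\begin{equation}\label{eq:count}
n\le |J|+(p-1-s)/k .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
If all factors are small, then $X=0$. By \eqref{eq:harm} their types have no non-empty zero-sum subsequence, so $n\le d-1$ by (Z1).

Otherwise choose a large factor, and let $u,w$ be as in \eqref{eq:harm} for the remaining factors. Apply \eqref{eq:harm2} to the pairs $(u,\,e_0\otimes w)$ and $(e_0\otimes u,\,w)$, and subtract. This gives
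\[ [\lambda^{p-1}]\,t(f\otimes u\otimes Ew)=0 . \]
The polynomial $t(f)$ is non-zero, since $e_1,\dots,e_m$ is a basis and $m\le p-1$. Only powers of $\lambda^k$ occur in it, because $t(e_j)=0$ unless $k\mid j$. Let $r\ge k$ be its order of vanishing at $\lambda=0$. Then $\lambda^{-r}t(f)$ is a relation of depth $p-1-r$.

Thus there exist relations that are polynomials in $\lambda^k$, have coefficients carried by $\Gamma$, and satisfy $k\mid s$ and \eqref{eq:count}. Among them choose $T$ with $s$ minimal.

If $s=0$, then \eqref{eq:rel} says that the types of a monomial in the support of $T_0$ have no non-empty zero-sum subsequence. If $J$ contains no large factor, the same follows from the harmonicity of $T_0$. In both cases $|J|\le d-1$, and (i) holds. So assume that $s\ge1$ and that $J$ contains a large factor. We verify \eqref{eq:term} for any large factor $i$.

Let $v$ be either $f$ or a vector of $M_i$ with $T_0(v)=0$. Then $T(v)$ is a polynomial in $\lambda^k$ without constant term, and it satisfies \eqref{eq:rel} on $J\setminus\{i\}$. For $v\in M_i$ the last assertion is immediate, and for $v=f$ it follows by the same subtraction as above. Suppose that $T(v)$ has order $r\le s$. Then $r\ge k$, and after truncation $\lambda^{-r}T(v)$ is a relation of depth $s-r$ on $J\setminus\{i\}$. It has all the required properties, which contradicts the minimality of $s$. Hence
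\[ T(v)\equiv0 \pmod{\lambda^{s+1}} . \]
Taking $v=e_h$ with $1\le h<j$, we get $T(e_h)=0$. It follows that the lowest term of $T(f)$ is $\lambda^jT_0(e_j)/j!$, which is non-zero. Taking $v=f$ now gives $j>s$.
\end{proof}

\begin{corollary}\label{cor:miss}
In case (ii) of Proposition~\ref{prop:key} there is a non-zero harmonic form $t'$ with $|J|-1$ factors, carried by $\Gamma$, such that $\Sigma(\mu)\ne\Gamma$ for every monomial $\mu$ in its support.
\end{corollary}

\begin{proof}
Choose a large factor, let $j$ be as in \eqref{eq:term}, and put $t'=T_0(e_j)$. Both $j$ and $s$ are divisible by $k$, so $s-j\in\Gamma$. By \eqref{eq:term},
\[ T(Ee_{j-s})\equiv \frac{\lambda^s}{s!}\,t'\pmod{\lambda^{s+1}} . \]
Suppose that $\mu=u\otimes w$, where $w$ has type $s-j$. Then $e_{j-s}\otimes w$ has type $0$, and \eqref{eq:rel} applied to it gives $t'(\mu)=0$. So $s-j\notin\Sigma(\mu)$ for all $\mu$ in the support of $t'$.
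\end{proof}

\section{The non-abelian group of order $pq$}

In this section $m=q$ is a prime. We call a form \emph{sparse} if each monomial in its support has at most $q-2$ entries of non-zero type.

\begin{lemma}\label{lem:sparse}
A non-zero sparse harmonic form has at most $q+D-3$ factors.
\end{lemma}

\begin{proof}
Choose a monomial in the support with the largest number of entries of non-zero type, and contract the form with these entries. The result is non-zero, and by maximality it is carried by $\{0\}$. Now apply Lemma~\ref{lem:zero}.
\end{proof}

Relations of depth $1$ need a finer analysis than Corollary~\ref{cor:miss} provides.

\begin{proposition}\label{prop:one}
If $T_0+T_1\lambda$ is a terminal relation of depth $1$ with at least $q+1$ factors, then $T_0$ is sparse.
\end{proposition}

\begin{proof}
Equation \eqref{eq:rel} says that
\begin{equation}\label{eq:one}
T_1(u\otimes w)+T_0(u\otimes Xw)=0
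\end{equation}
whenever $w$ has type $0$ and involves at least one factor. In each large factor $T_0(e_1)=0$ by \eqref{eq:term}, and so $T_1(e_0)=0$ by \eqref{eq:one}. Therefore no monomial in the support of $T_1$ has an entry of type $0$.

Fix a large factor $i$. Let $j_1\in\{1,\dots,q\}$ be the least index with $T_1(e_{j_1})\ne0$ in this factor, and put $j_1=q$ if $T_1=0$. We claim:
\begin{quote}
$(*)$ $T_0$ vanishes on every monomial $u\otimes e_h\otimes w$ in which $e_h$ is the entry in factor $i$, $1\le h\le j_1$, and $e_h\otimes w$ has type $1$.
\end{quote}
Here $w$ may be the empty tensor. We use induction on $h$, the case $h=1$ being known. For $h\ge2$, apply \eqref{eq:one} to $e_{h-1}\otimes w$:
\[ T_1(u\otimes e_{h-1}\otimes w)+T_0(u\otimes e_h\otimes w)+T_0(u\otimes e_{h-1}\otimes Xw)=0 . \]
The first term is zero because $h-1<j_1$. The third is zero by induction, since $e_{h-1}\otimes Xw$ is a combination of monomials of type $1$. This proves $(*)$.

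By (Z2), the claim applies to every monomial that has an entry $e_h$ with $h\le j_1$ in factor $i$ and at least $q-1$ entries of non-zero type in the other factors.

Suppose that $T_1\ne0$, and take a monomial $\mu$ in its support with entry $e_{j_1}$ in factor $i$. It has at least $q$ further entries, all of non-zero type. By (Z1) we can write $\mu=u\otimes w$, where $w$ is non-empty, has type $0$ and does not involve factor $i$. Each monomial of $u\otimes Xw$ differs from $\mu$ in a single entry, so $(*)$ applies to it. Then \eqref{eq:one} gives $T_1(\mu)=0$, a contradiction.

Hence $T_1=0$, and $(*)$ holds with $j_1=q$ for every large factor $i$. Let $\mu$ be a monomial with at least $q-1$ entries of non-zero type. If $\mu$ has an entry of type $0$, let $i$ be its factor, which is large. Otherwise let $i$ be any large factor. In either case at least $q-1$ entries outside factor $i$ have non-zero type, so $T_0(\mu)=0$.
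\end{proof}

\begin{theorem}\label{thm:pq}
Let $p,q$ be primes with $q\mid p-1$, and let $D=D(p,q)$. In characteristic $0$,
\[ p+q-1\le\beta(Z_p\rtimes Z_q)\le p+q-1+\max\{0,D-3\}. \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lower} and Proposition~\ref{prop:red}, it suffices to show that a non-zero harmonic form with $n$ factors satisfies
\[ n\le\max\{p+q-2,\ p+q+D-5\}. \]
Apply Proposition~\ref{prop:key} with $k=1$. In case (i) we have $n\le p+q-2$. In case (ii) we have $n\le |J|+p-1-s$, and there are three possibilities.
\begin{enumerate}[(a)]
\item $s\ge2$. The form $t'$ of Corollary~\ref{cor:miss} is sparse by (Z2). Lemma~\ref{lem:sparse} gives $|J|-1\le q+D-3$, so $n\le p+q+D-5$.
\item $s=1$ and $|J|\le q$. Then $n\le p+q-2$.
\item $s=1$ and $|J|\ge q+1$. Proposition~\ref{prop:one} and Lemma~\ref{lem:sparse} give $|J|\le q+D-3$, so again $n\le p+q+D-5$. \qedhere
\end{enumerate}
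\end{proof}

\begin{corollary}
Let $q$ be an odd prime dividing $p-1$.
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj} holds if $p=2q+1$ or $q>p^{3/4}$.
\item If $k\ge3$ and $q>p^{k/(2k-2)}$, then $\beta(Z_p\rtimes Z_q)\le p+q+k-4$.
\item In all cases $\beta(Z_p\rtimes Z_q)\le p+q+(p-1)/q-3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:pq} with Lemma~\ref{lem:D}, noting that $(p-1)/q\ge2$.
\end{proof}

\begin{remark}
The error term comes from forms supported on $e_m\otimes\dots\otimes e_m$. Such a form can be harmonic with as many as $D-1$ factors, and it is then a terminal relation of every depth $s$ with $1\le s<m$. The source of the loss is therefore the existence of points fixed by $B$ in the large modules.
\end{remark}

\section{An application for the affine group}

For $m=p-1$ the types lie in a group of composite order as soon as $p>3$. Corollary~\ref{cor:miss} then leads to forms carried by proper subgroups, which we handle by induction.

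\begin{proposition}\label{prop:agl}
Let $m=p-1$. A non-zero harmonic form carried by a subgroup $\Gamma$ of order $d$ has at most $2d-1$ factors.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$ the claim is Lemma~\ref{lem:zero}, as $D\le2$ by Lemma~\ref{lem:D}. Let $d>1$, and suppose that there is such a form with $n\ge2d$ factors.

Here $(p-1)/k=d$, so case (i) of Proposition~\ref{prop:key} is excluded. In case (ii) we have $s\ge k$, and \eqref{eq:count} gives $|J|\ge d+1$. By Corollary~\ref{cor:miss} there is a non-zero harmonic form $t'$ with $n'\ge d$ factors, carried by $\Gamma$, such that $\Sigma(\mu)\ne\Gamma$ for all $\mu$ in its support.

If $d$ is odd, call every monomial in the support of $t'$ \emph{admissible}. If $d$ is even, call such a monomial admissible when the type of at least one of its entries lies outside $2\Gamma$. Admissible monomials exist: otherwise $d$ is even and $t'$ is carried by $2\Gamma$, so that $n'\le d-1$ by induction.

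Choose an admissible $\mu$ with $|\Sigma(\mu)|$ maximal. Let $H$ be the stabilizer of $\Sigma(\mu)$ in $\Gamma$, and put $h=|H|$ and $\kappa=d/h$. Since $\Sigma(\mu)$ is a union of $H$-cosets and differs from $\Gamma$, we have $\kappa\ge2$ and $|\Sigma(\mu)|\le(\kappa-1)h$. By (Z3), at most $\kappa-2$ entries of $\mu$ have type outside $H$. If $\kappa=2$, then all types lie in $H=2\Gamma$, contrary to admissibility. Hence $\kappa\ge3$.

From the entries of $\mu$ with type in $H$, select one at a time an entry that enlarges the set of subsequence sums of the entries selected so far. If $d$ is even and one of these entries has type outside $2\Gamma$, begin with such an entry. The selection stops after at most $h-1$ steps. At that point the set of sums is invariant under the types of the unselected entries, so it equals the set of sums of all entries with type in $H$.

Let $\mu_0$ consist of the selected entries together with the entries whose type lies outside $H$. Then $\mu_0$ has at most $\kappa+h-3$ entries and $\Sigma(\mu_0)=\Sigma(\mu)$. If $d$ is even, it also has an entry with type outside $2\Gamma$.

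The contraction $t''=t'(\mu_0)$ is non-zero and harmonic. If $\nu$ lies in its support, then $\mu_0\otimes\nu$ is admissible, so $\Sigma(\mu_0\otimes\nu)=\Sigma(\mu)$ by maximality. The type of each entry of $\nu$ therefore stabilizes $\Sigma(\mu)$. In other words, $t''$ is carried by $H$, and by induction it has at most $2h-1$ factors. Thus
\[ \kappa h=d\le n'\le(\kappa+h-3)+(2h-1), \]
that is, $(\kappa-3)(h-1)\le-1$. This is impossible, as $\kappa\ge3$ and $h\ge1$.
\end{proof}

\begin{theorem}\label{thm:agl}
For every odd prime $p$ we have $\beta(\mathrm{AGL}_1(p))=2p-2$ in characteristic $0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:agl} with $d=p-1$, a non-zero harmonic form has at most $2p-3$ factors. Proposition~\ref{prop:red} gives the upper bound, and Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

\begin{corollary}
Every solvable transitive permutation group of prime degree $p$ has Noether number at most $2p-2$ in characteristic $0$.
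\end{corollary}

\begin{proof}
The case $p=2$ is trivial. For odd $p$ such a group embeds in $\mathrm{AGL}_1(p)$ by Galois' theorem, and $\beta(K)\le\beta(G)$ for every subgroup $K$ of a finite group $G$ by \cite{schmid}.
\end{proof}

\end{document}
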